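\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{numericallemma}[theorem]{Numerical lemma}
\newtheorem{quotedtheorem}{Theorem}
\renewcommand{\thequotedtheorem}{\Alph{quotedtheorem}}
\newtheorem{conjecture}{Conjecture}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\HCP}{\mathrm{HCP}}
\newcommand{\one}{\mathbf 1}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\title[Lennard--Jones energy of layered crystals]{On Minima of the 3D Lennard--Jones Energy among Layered Crystals and the HCP--FCC Phase Transition}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\begin{abstract}
Let
\[
X=\bigcup_{n\in\Z}(\Gamma+b_n)\subset\R^3
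\]
be a stacking of translates of a planar lattice $\Gamma$, with gaps at least $\sqrt{0.7|\Gamma|}$. The lattice, the shifts, the gaps and the period are otherwise free. This infinite-dimensional class contains every Bravais lattice and every Barlow packing. We determine its ground states for the classical potential $r^{-12}-2r^{-6}$ at every pressure $P\ge0$. Below a critical pressure the unique periodic minimizer is a relaxed hexagonal close packing, and above it the face-centred cubic lattice. The transition is of first order, and no other polytype occurs, even at the critical pressure. This proves within the class the phase diagram predicted by Kihara--Koba and Stillinger.
\end{abstract}
\maketitle

\section{Introduction and statement of main results}

For a lattice $L$ of covolume $|L|$, write $E(L,s)=\sum_{v\in L\setminus\{0\}}|v|^{-2s}$. The Lennard--Jones potential $r^{-12}-2r^{-6}$ gives $L$ the energy per particle
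\[
\cE(L)=\tfrac12E(L,6)-E(L,3),\qquad m(V)=\min_{L\subset\R^3,\ |L|=V}\cE(L).
\]
Let $F=2^{-1/2}\{n\in\Z^3:n_1+n_2+n_3\in2\Z\}$ be the FCC lattice of shortest length one. Luo and Wei recently settled the minimization problem among Bravais lattices by computer-assisted arguments.

\begin{quotedtheorem}[{\cite[Theorems 1.1 and 1.2]{LW1}}]\label{A}
Among lattices in $\R^3$ of covolume one, FCC minimizes $\sum_{v\in L}e^{-\pi\alpha|v|^2}$ for every $\alpha\ge1$, and $E(L,s)$ for every $s>3/2$.
\end{quotedtheorem}

\begin{quotedtheorem}[{\cite[Theorem 1.1 and Section 6]{LW2}}]\label{B}
The minimum $m(V)$ is attained by FCC for $V\le1.0648\cdots$, then by a tetragonal lattice, and for $V\ge1.0759\cdots$ by a simple-hexagonal lattice. It increases on $[1,\infty)$. Moreover, FCC maximizes $E(L,3)^2/E(L,6)$.
\end{quotedtheorem}

The Lennard--Jones crystal itself is not expected to be a Bravais lattice. Kihara and Koba \cite{KK} found that the hexagonal close packing has lower energy than FCC, by about one part in $10^4$. Stillinger \cite{St} computed that the two structures exchange their order under pressure. The expected picture is the following; see also Blanc--Lewin \cite{BL} and B\'etermin--\v{S}amaj--Trav\v{e}nec \cite{BST}.

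\begin{conjecture}\label{conj}
The Lennard--Jones ground state in $\R^3$ is HCP at low pressure and FCC at high pressure, with a single transition between them.
\end{conjecture}

We prove Conjecture \ref{conj} among layered crystals. A \emph{stacking} is a set $X=\bigcup_{n\in\Z}(\Gamma+b_n)$, where $\Gamma\subset\R^2\times\{0\}$ is a lattice of area $A=|\Gamma|$ and the \emph{steps} $w_n=b_{n+1}-b_n$ satisfy
\begin{equation}\label{class}
w_n=(u_n,h_n),\qquad u_n\in\R^2,\qquad h_n\ge\sqrt{0.7A}.
\end{equation}
This condition is scale invariant. Every Bravais lattice is a stacking, because Hermite's bound $\lambda_1(L^*)^3\le\sqrt2/|L|$ supplies a lattice plane with $h^2\ge A/\sqrt2$. Every Barlow packing is a stacking, with $h_n^2=0.769\cdots A$. Let $\HCP(a,h)$ be the stacking with $\Gamma$ triangular of side $a$ and $w_n=((-1)^nu_*,h)$, where $u_*$ is the centre of a triangle of $\Gamma$.

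A stacking is \emph{periodic} if $w_n$ is periodic modulo $\Gamma$. We write $\av{\cdot}$ for the mean over $n$ and put
\begin{gather*}
T_s(w)=\sum_{\gamma\in\Gamma}|\gamma+w|^{-2s},\qquad
E(X,s)=E(\Gamma,s)+2\sum_{j\ge1}\av{T_s(w_n+\dots+w_{n+j-1})},\\
\cE(X)=\tfrac12E(X,6)-E(X,3),\qquad V(X)=A\av{h_n},\qquad H_P(X)=\cE(X)+PV(X).
\end{gather*}
For a non-periodic stacking, the enthalpy $H_P$ is the lower limit of the corresponding means over $|n|\le N$.

\begin{theorem}[Minima of the Lennard--Jones enthalpy among stackings]\label{main}
There is a threshold $P_c$, with $1239<P_c<1309$, such that, among periodic stackings and up to isometry,
\[
\operatorname*{argmin}H_P=
\begin{cases}
\{\HCP(a(P),h(P))\},&0\le P<P_c,\\
\{\HCP(a(P),h(P)),\ \theta(P)^{1/6}F\},&P=P_c,\\
\{\theta(P)^{1/6}F\},&P>P_c.
\end{cases}
\]
Here $\theta(P)>0$ is the solution of
\begin{equation}\label{P}
P=2\sqrt2\,\bigl(E(F,6)-\theta E(F,3)\bigr)\theta^{-5/2}.
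\end{equation}
Furthermore:
\begin{enumerate}
\item[(i)] $a(P)$ and $h(P)$ are continuous on $[0,P_c]$.
\item[(ii)] At $P_c$ the volumes per particle of FCC and HCP satisfy $V_F<V_H$.
\item[(iii)] No non-periodic stacking has smaller enthalpy.
\end{enumerate}
\end{theorem}

\begin{corollary}[Fixed density]\label{cor}
Let $V_0$ and $e_0$ be the volume and energy per particle of $\HCP(a(0),h(0))$. Among periodic stackings with $V(X)=V$, the unique minimizer of $\cE$ is FCC for $0<V\le V_F$ and an HCP for $V_H\le V\le V_0$. For $V>V_0$ the infimum equals $e_0$ and is not attained.
\end{corollary}

Thus, when the layers move independently, the lattice phases of Theorem \ref{B} are replaced by
\[
\mathrm{FCC}\ \longrightarrow\ \HCP\ \longrightarrow\ \text{cleaved }\HCP\qquad(V\uparrow).
\]
Stillinger's numerical transition pressure is $878.5\,\varepsilon/\sigma^3$, which is $1242.4$ in our units.

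The closest rigorous result is due to B\'etermin--Petrache \cite{BP}. They compared Gaussian energies of layered structures with a prescribed planar lattice, a prescribed spacing and finitely many allowed shifts. Numerically, Robles-Navarro--Cooper--Travesset--Schwerdtfeger \cite{RCTS} relaxed Barlow packings of period up to twelve. They found energies between those of HCP and FCC, and noted that exceptions might arise when the two are nearly degenerate. For truncated Lennard--Jones potentials other polytypes do appear, as P\'artay--Ortner--Bart\'ok--Pickard--Cs\'anyi \cite{POBPC} observed. Theorem \ref{main} excludes them for the full potential, at every pressure and every period. Among arbitrary configurations, Theil \cite{Th} proved planar crystallization for narrow wells, and Flatley--Theil \cite{FT} proved FCC crystallization in the presence of a three-body term. Neither result covers the classical potential, and we do not prove Conjecture \ref{conj} for configurations other than stackings.

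The proof attaches to each step the Bravais lattice $L_n=\Gamma+\Z w_n$ and shows that
\[
H_P(X)\ \ge\ \av{H_P(L_n)}-\text{(small terms from distant layers)}.
\]
This uses Jensen's inequality on consecutive gaps, a device from one-dimensional crystallization \cite{Ve}. To exploit it we need an explicit gap between FCC and all other lattices. We obtain one by subtracting a Gaussian from $r^{-12}$, in the spirit of the auxiliary functions of \cite{CK}. Theorem \ref{A} controls the Gaussian, and the remainder is negative only on the seven Voronoi vectors. Convexity then forces exact triangular symmetry. Finally we expand the energy in alignments of layers, as in Loach--Ackland \cite{LA}. The second-layer coupling decides between HCP and FCC, and the third-layer coupling penalizes their mixtures. Beyond the quoted results and four classical lattice sums, every numerical inequality below can be checked with a calculator.

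Section 2 fixes the normalization and estimates the layer sums. Section 3 treats lattices, Section 4 reduces stackings to nearly close-packed ones, and Section 5 selects the phases. The numerical lemmas are in the Appendix.

\section{Preliminaries and layer sums}

Put $E_s=E(F,s)$, and let $X_0=\HCP(1,\sqrt{2/3})$ be the ideal close packing. To seven decimals (see \cite{St}),
\begin{equation}\label{sums}
\begin{aligned}
E_3&=14.4539210,& E(X_0,3)&=14.4548973,\\
E_6&=12.1318802,& E(X_0,6)&=12.1322938.
\end{aligned}
\end{equation}
The triangular sums $S_s=\sum_{(i,j)\ne0}(i^2+ij+j^2)^{-s}$ satisfy $S_3<6.378$, $S_5<6.04$ and $6<S_6<6.01$. Among planar lattices, the triangular one minimizes $E(\Gamma,6)$ at fixed area \cite{Mo} and maximizes $E(\Gamma,3)^2/E(\Gamma,6)$ \cite{Be}. Hence
\begin{equation}\label{planar}
E(\Gamma,6)\ge\tfrac{81}{32}A^{-6},\qquad E(\Gamma,3)^2\le6.8\,E(\Gamma,6).
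\end{equation}

Formula \eqref{P} maps $(0,\theta_0]$ decreasingly onto $[0,\infty)$, where $\theta_0=E_6/E_3=0.8393\cdots$. With $\nu=\sqrt2\,V(X)$, define
\begin{equation}\label{G}
\begin{aligned}
\cG_\theta(X)&=\theta^2\bigl\{H_P(\theta^{1/6}X)-H_P(\theta^{1/6}F)\bigr\}\\
&=\tfrac12\{E(X,6)-E_6\}-\theta\{E(X,3)-E_3\}+2(E_6-\theta E_3)(\nu-1).
\end{aligned}
\end{equation}
This is affine in $\theta$ and makes sense at $\theta=0$. For a lattice $L$, Theorem \ref{A} gives $E(L,3)\ge\nu^{-2}E_3\ge E_3-2E_3(\nu-1)$. Together with the last assertion of Theorem \ref{B}, this yields
\begin{equation}\label{rho}
\cG_\theta(L)\ge\cG_{\theta_0}(L)\ge\tfrac12E_6(\rho-1)^2,\qquad E(L,3)\le\rho E_3,\qquad\rho^2:=E(L,6)/E_6.
\end{equation}
Until the proof of Theorem \ref{main} we assume $\theta\in\{0\}\cup[1/6,\theta_0]$. For lattices we set
\[
G=\cG_\theta\quad(\theta\ge1/6),\qquad G=\tfrac35\cG_0\quad(\theta=0).
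\]

We next introduce coordinates near $F$. Its shortest vectors $\pm e_1,\dots,\pm e_6$ are the edges of a regular tetrahedron. For a symmetric matrix $B$, let $\|B\|^2=\sum_i(e_i\cdot Be_i)^2$, and let $|B|$ be the Frobenius norm. Split $B=bI+B_D+B_O$ into its scalar, trace-free diagonal and off-diagonal parts. With $N_0=6b^2$, $N_D=\frac12|B_D|^2$ and $N_O=|B_O|^2$,
\begin{equation}\label{norm}
\|B\|^2=N_0+N_D+N_O,\qquad |B|^2=\tfrac12N_0+2N_D+N_O.
\end{equation}
Let $v$ be a unit vector and $\kappa=\sum v_i^4$. Cauchy--Schwarz, and averaging over the cubic group, give respectively
\begin{equation}\label{orbit}
|v\cdot Bv|\le\sqrt{\tfrac12+\kappa}\,\|B\|,\qquad
\operatorname{mean}(v\cdot Bv)^2=\tfrac16N_0+(\kappa-\tfrac13)N_D+\tfrac{1-\kappa}3N_O.
\end{equation}
Here $\kappa\le1$, and $\kappa=1/2$ on the planes of the faces of the tetrahedron.

For $q=(x_1,x_2,x_3,y_1,y_2,y_3)$ near $\one=(1,\dots,1)$, consider the tetrahedron whose base has squared sides $x_i$ and whose apex has squared distance $y_i$ from the vertex opposite side $i$. It spans a lattice $L(q)\cong(I+B)^{1/2}F$, where $B$ is affine in $q$ and $d:=|q-\one|=\|B\|$. We write $G(q)=G(L(q))$. We call $q$ \emph{symmetric} if $x_1=x_2=x_3$ and $y_1=y_2=y_3$; in that case $N_D=0$.

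By \eqref{orbit}, squared lengths change by a relative amount of at most $1.225d$, and at most $d$ in the base plane. The base lattice has area $A$, where $4A^2=3\bar x^2-2\sum(x_i-\bar x)^2$ and $\bar x$ is the mean of the $x_i$. If $h$ is the height of the apex, then for $d\le0.08$,
\begin{equation}\label{geom}
\bigl|\tfrac32h^2-1\bigr|\le1.225d,\qquad
\Bigl|\frac{2A}{\sqrt3}-1\Bigr|\le\frac d{\sqrt3},\qquad
\nu\le\Bigl(1+\frac d{\sqrt6}\Bigr)^{3/2}.
\end{equation}

For $s\in\{3,6\}$ and $p=s-1$, Poisson summation gives
\begin{gather*}
T_s(u,z)=Z_s(z)+C_s(u,z),\qquad
C_s(u,z)=\sum_{k\in\Gamma^*\setminus\{0\}}c_s(k,z)\cos(2\pi k\cdot u),\\
Z_s(z)=\frac{\pi}{pAz^{2p}},\quad c_s=Z_s\psi_s(\zeta),\quad\zeta=2\pi z|k|,\quad
\psi_s(\zeta)=\frac{\zeta^pK_p(\zeta)}{2^{p-1}(p-1)!}.
\end{gather*}
We put $C=C_6-2\theta C_3$.

\begin{lemma}[Bessel bounds]\label{bessel}
Let $\Psi_s(\zeta)=\dfrac{\sqrt{\pi/2}}{2^{p-1}(p-1)!}\zeta^{p-1/2}e^{-\zeta+p^2/2\zeta}$ and $\varrho=-\zeta\psi_s'/\psi_s$. Then
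\[
e^{-p^2/2\zeta}\Psi_s\le\psi_s\le\min\{1,\Psi_s\},\qquad
\max\{0,\zeta-2p\}\le\varrho\le\zeta,\qquad
(\zeta\partial_\zeta)^2\psi_s=(\zeta^2-2p\varrho)\psi_s,
\]
\[
\zeta^6\psi_3\le1700,\quad\zeta^{12}\psi_3\le1.82\cdot10^9,\quad
\zeta^8\psi_6\le1.8\cdot10^6,\quad\zeta^{12}\psi_6\le6\cdot10^{10}.
\]
\end{lemma}
\begin{proof}
We use the standard properties of $K_p$ \cite{Wa}. Inserting $\cosh t\ge1+t^2/2$ in $K_p=\frac12\int_\R e^{-\zeta\cosh t+pt}dt$ gives $\psi_s\le\Psi_s$. The lower bound is $K_p\ge K_{1/2}$. Next, $\varrho=\zeta K_{p-1}/K_p$ and $K_{p-1}\le K_p\le(1+2p/\zeta)K_{p-1}$. In particular $\psi_s$ decreases from $\psi_s(0)=1$. The differential identity is Bessel's equation. For the last four bounds, use $\psi_s\le1$ when $\zeta\le s$. For $\zeta\ge s$, the functions $\zeta^l\Psi_s$ have their maxima at the larger root of $\zeta^2-(l+p-\frac12)\zeta+p^2/2$. These roots are about $7.22$, $13.35$, $11.40$ and $15.70$.
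\end{proof}

\begin{lemma}[Distant layers]\label{far}
For every planar lattice $\Gamma$, every $j\ge2$ and every $z\ge j\sqrt{0.7A}$,
\begin{align*}
Z_6&\le0.003651A^{-6}(2/j)^{10},\\
\textstyle\sum_kc_3&\le2.53\cdot10^{-4}E(\Gamma,3)(2/j)^{10},\\
\textstyle\sum_kc_6&\le1.21\cdot10^{-4}E(\Gamma,6)(2/j)^{22},\\
\textstyle\sum_k|c_6-2\theta c_3|&\le10^{-4}\max\{1.21,\,3.36A^3\}E(\Gamma,6)(2/j)^{16}.
\end{align*}
\end{lemma}
\begin{proof}
We have $Z_3\le0.20036A^{-3}(2/j)^4$, the stated bound for $Z_6$, and $(2\pi z)^2\ge110.53A(j/2)^2$. Since $\Gamma^*\cong A^{-1}\Gamma$, we have $\sum_k|k|^{-2s}=A^{2s}E(\Gamma,s)$. Now apply the bounds for $\zeta^6\psi_3$, $\zeta^{12}\psi_6$ and $\zeta^{12}\psi_3$. For the last line use $|c_6-2\theta c_3|\le\max\{c_6,2\theta_0c_3\}$ termwise.
\end{proof}

When $\Gamma$ is a deformed triangular lattice, let $[k]\in\{1,3,4,7,\dots\}$ be the normalized squared length of $k$ before the deformation. If $\zeta\ge\zeta_0\sqrt{[k]}$ for all $k$, Lemma \ref{bessel} gives, term by term,
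\begin{equation}\label{moment}
\sum_k\zeta^2\psi_3\le1.82\cdot10^9S_5\,\zeta_0^{-10},\qquad
\sum_k\zeta^2\psi_6\le1.8\cdot10^6S_3\,\zeta_0^{-6}.
\end{equation}

\section{Stability of the FCC lattice}

\begin{lemma}[An explicit lattice gap]\label{gap}
If a lattice $L\subset\R^3$ has $G(L)\le0.0192$, then $L\cong L(q)$ with
\[
G(L)\ge3|q-\one|^2,\qquad\text{and hence}\qquad|q-\one|\le0.08.
\]
If moreover $L=\Gamma+\Z(u,h)$ with $h^2\ge0.7|\Gamma|$, then $\Gamma$ is spanned by a face of this tetrahedron.
\end{lemma}
\begin{proof}
\emph{Step 1: the volume.} Put $L'=\nu^{-1/3}L$, $\epsilon=1-\nu^{-2}$ and $\eta=\frac12\{E(L',6)-E_6\}\ge0$. Theorem \ref{B} at $V^2=9/8$ gives $E(L',3)-E_3\le\frac49\eta$. Hence
\[
\cG_{\theta_0}(L)\ge\tfrac12E_6\epsilon^2+(1-\epsilon)(1-\epsilon-\tfrac49\theta_0)\eta .
\]
The last term is nonnegative when $\theta_0\nu^2\le9/4$. For larger $\nu$, the monotonicity of $m$ gives $\cG_{\theta_0}(L)>2$. By \eqref{rho} we have $\cG_{\theta_0}(L)\le0.032$, so $|\epsilon|\le0.073$. In this range $\nu-1\ge\epsilon/2+\epsilon^2/4$, whence $\cG_0(L)\ge E_6\epsilon^2+(1-\epsilon)^2\eta$. For both definitions of $G$ we obtain
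\[
G(L)\ge6\epsilon^2+(0.6-1.63|\epsilon|)\eta .
\]
Thus $|\epsilon|\le0.057$ and $\eta\le0.038$. Since $1.63|\epsilon|\eta\le3\epsilon^2+0.23\eta^2$,
\begin{equation}\label{step1}
G(L)\ge3\epsilon^2+0.59\eta,\qquad\eta<0.033.
\end{equation}

\emph{Step 2: six short vectors.} Let $g(x)=x^{-6}-\frac65e^{5(1-x)}$. Its elementary properties are listed in Numerical lemma \ref{numg}. Theorem \ref{A} with $\alpha=5/(2^{1/3}\pi)>1$ gives, summing over pairs $\pm v$,
\begin{equation}\label{well}
\sum_{\pm v\in L'\setminus\{0\}}g(|v|^2)\le\tfrac12E_6+\eta-\tfrac65(6+3e^{-5})<-1.125.
\end{equation}
Take an obtuse superbase $v_0+v_1+v_2+v_3=0$ of $L'$. The seven vectors $v_0,\dots,v_3$ and $v_0+v_1$, $v_0+v_2$, $v_0+v_3$ are shortest representatives of the nonzero classes of $L'/2L'$ \cite{CS}. They satisfy
\begin{equation}\label{selling}
\sum_{i=0}^3|v_i|^2=\sum_{i=1}^3|v_0+v_i|^2.
\end{equation}
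Let $\lambda=\lambda_1(L')$. Every other pair $\pm v$ has $|v|^2\ge2\lambda^2$. Indeed, if $v'$ is the chosen representative of its class (or $0$), then $|v|^2\ge|\frac{v+v'}2|^2+|\frac{v-v'}2|^2$.

From $\lambda^{-12}\le6.1$ we get $\lambda^2>0.739$. Vectors with $|v|^2\le1.61$ are then distinct modulo $3L'$, so there are at most $13$ such pairs. If $\lambda^2\le0.81$, the sum in \eqref{well} would be at least
\[
g(0.81)+6g(1)+13g(1.478)>-1.
\]
Therefore $\lambda^2>0.81$, and only the seven vectors can contribute negatively. The sum of $\tilde g=g+\frac15\ge0$ over them is thus less than $0.275$.

Suppose that $|v_0+v_i|^2\le1.61$ for $i=1,2,3$. Apply \eqref{lin1} to the four $v_i$ and \eqref{lin2} to the three sums. By \eqref{selling}, the sum of $\tilde g$ is at least $\frac13-\frac4{216}-3(0.0107)>0.28$, a contradiction. So we may assume $|v_0+v_3|^2>1.61$, and this vector contributes more than $1/5$.

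The other six vectors are the edges of the tetrahedron with vertices $0$, $v_1$, $v_1+v_0$, $v_1+v_0+v_2$, which spans $L'$. Its squared edges $q'_i$ satisfy $\sum\tilde g(q'_i)<0.075$. By Numerical lemma \ref{numg}, $|q'-\one|\le0.17$.

\emph{Step 3: the shape.} Write $L'\cong(\bar q(I+B))^{1/2}F$ with $\operatorname{tr}B=0$. Here $\bar q$ is the mean of the $q_i'$, and $\bar q^{-3}=\det(I+B)\le1$. Hence $\delta=\|B\|\le0.17$.

The six numbers $e_i\cdot Be_i$ have the form $\beta_i\pm s_i$ $(i=1,2,3)$, with $\sum\beta_i=0$, $N_D=2\sum\beta_i^2$ and $N_O=2\sum s_i^2$. In particular $\beta_i\le\delta/\sqrt3$ and $\sum\beta_i^3\le(\sum\beta_i^2)^{3/2}/\sqrt6$. The inequalities
\[
(x+t)^{-6}+(x-t)^{-6}\ge2x^{-6}+42x^{-8}t^2,\qquad(1+\beta)^{-6}\ge1-6\beta+21\beta^2-56\beta^3
\]
give
\[
Y:=\sum_{i,\pm}(1+\beta_i\pm s_i)^{-6}-6\ge(21-16.2\delta)N_D+21(1+\delta/\sqrt3)^{-8}N_O.
\]
On every other cubic orbit of $F$, the mean of $v\cdot Bv$ vanishes. Jensen's inequality therefore gives $\frac12E(L',6)\ge\det(I+B)^2(\frac12E_6+Y)$. Since $|\det B|\le|B|^3/(3\sqrt6)$,
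\[
\det(I+B)=1-\tfrac12|B|^2+\det B\ge1-(1+0.385\delta)(N_D+\tfrac12N_O).
\]
Consequently
\[
\eta\ge(1-2.14\delta^2)Y-E_6(1+0.385\delta)(N_D+\tfrac12N_O).
\]
For $\delta\le0.17$ the right side is at least $4.1N_D+2.8N_O\ge2.8\delta^2$. By \eqref{step1}, $\delta\le0.109$. In this smaller range it is at least $6\delta^2$. Thus $\eta\ge6\delta^2$ and $\delta\le0.075$.

\emph{Step 4: conclusion.} We have $L\cong(t(I+B))^{1/2}F$ with $t^{-3}=(1-\epsilon)\det(I+B)$. Hence $t\le1.022$ and $|t-1|\le0.36(|\epsilon|+\delta^2)$. It follows that
\[
|q-\one|^2=6(t-1)^2+t^2\delta^2\le\epsilon^2+1.07\delta^2.
\]
By \eqref{step1}, $G(L)\ge3\epsilon^2+3.54\delta^2\ge3|q-\one|^2$.

Finally, a lattice plane of $F$ that is not parallel to a face has $h^2/A=h^3/|F|\le1/2$. In $L(q)$ this ratio is at most $\frac12(1.098/0.902)^{3/2}<0.7$.
\end{proof}

For $|q-\one|\le0.08$, the edges of the tetrahedron are the only vectors of $L(q)$ with squared length below $1.8$. Lemma \ref{gap} therefore gives
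\begin{equation}\label{coercive}
G(q)\ge3|q-\one|^2\qquad(|q-\one|\le0.08).
\end{equation}

\begin{lemma}[Supporting paraboloids]\label{support}
If $q^*$ is symmetric, $|q^*-\one|\le0.01$ and $|q-\one|\le0.08$, then
\[
G(q)\ge G(q^*)+\nabla G(q^*)\cdot(q-q^*)+\tfrac32|q-q^*|^2.
\]
\end{lemma}
\begin{proof}
Let $\xi=q-q^*$. We estimate $\int_0^1(1-t)\,\partial_t^2\cG_\theta(L(q^*+t\xi))\,dt$ term by term. The weight $1-t$ has mass $1/2$ and barycentre $1/3$.

The first shell contributes $\sum_if(q_i)$ to $\cG_\theta$, where $f(x)=x^{-6}-2\theta x^{-3}$. The function $f''$ is convex and decreasing on $[0.9,1.1]$. Also $\frac23q_i^*+\frac13q_i\le1.031$, since $|q_i^*-1|\le0.01/\sqrt3$. By Jensen's inequality this shell gives at least
\[
\tfrac12f''(1.031)|\xi|^2\ge(16.44-10.31\theta)|\xi|^2.
\]

The repulsion of the other shells is convex in $q$ and may be dropped. For their attraction, the relative squared length of a vector is at least $0.98775$ at $t=0$ and $0.902$ at $t=1$. The weighted integral of $12x^{-5}$ is thus at most $4(0.98775)^{-5}+2(0.902)^{-5}<7.61$. The shells $|v|^2=2,\dots,7$ have multiplicities $6,24,12,24,8,48$ and $\kappa=1,\frac12,\frac12,0.82,\frac13,\frac12$. The remaining shells contribute less than $0.2587$ to $E_3$. Hence
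\[
\sum_{v\in F,\ |v|>1}|v|^{-6}\max\Bigl\{\frac16,\ \kappa-\frac13,\ \frac{1-\kappa}3\Bigr\}<0.977.
\]
By \eqref{orbit}, the loss from the attraction is at most $7.44\theta|\xi|^2$.

For the volume, write $Q=I+B$ along the segment. Then
\[
\nu''=\nu\bigl\{\tfrac14(\operatorname{tr}Q^{-1}Q')^2-\tfrac12\operatorname{tr}(Q^{-1}Q')^2\bigr\}
\ge-\frac{(1+d/\sqrt6)^{3/2}}{(1-1.225d)^2}|\xi|^2
\]
by \eqref{norm} and \eqref{geom}. The quotient is convex and increasing in $d$. It is below $1.032$ at $d=0.01$ and below $1.29$ at $d=0.08$. So the pressure term loses at most $1.118(E_6-\theta E_3)|\xi|^2$.

The total is at least $(2.87-1.6\theta)|\xi|^2$. This suffices for both definitions of $G$.
\end{proof}

\section{Reduction to close-packed stackings}

Throughout this section, $X$ is a periodic stacking with $\cG_\theta(X)\le0$, and $L_n=\Gamma+\Z w_n$. With $T=T_6-2\theta T_3$, the definitions give
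\begin{equation}\label{split}
\cG_\theta(X)=\av{\cG_\theta(L_n)}+\sum_{j\ge2}\av{T(w_n+\dots+w_{n+j-1})-T(jw_n)}.
\end{equation}

\begin{lemma}[The planar lattice]\label{plane}
The lattice $\Gamma$ is spanned by a triangle $\Delta$ whose squared sides satisfy $\sum(x_i-1)^2\le0.069^2$. Moreover $0.831\le A\le0.91$. For $j\ge2$ and $z\ge j\sqrt{0.7A}$,
\begin{equation}\label{small}
|C(u,z)|\le0.002\,(2/j)^{16},\qquad T_6(u,z)\le0.0121\,(2/j)^{10}.
\end{equation}
\end{lemma}
\begin{proof}
In \eqref{split}, drop the repulsion from the first $T$ and apply Jensen's inequality to the convex function $Z_3$. By Lemma \ref{far}, \eqref{planar} and $\sum_{j\ge2}(2/j)^{10}<1.019$,
\begin{equation}\label{pass}
\av{\cG_\theta(L_n)}\le1.6\cdot10^{-3}E(\Gamma,6)+1.035\cdot10^{-3}\,\theta E(\Gamma,3).
\end{equation}
Since $E(\Gamma,s)\le E(L_n,s)$, \eqref{rho} shows that some $L_n$ satisfies
\[
6.06(\rho-1)^2\le0.0195\rho^2+0.0126\rho.
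\]
Thus $\rho<1.08$ and $E(\Gamma,6)\le14.16$. By \eqref{planar}, $A\ge0.75$ and $E(\Gamma,3)\le9.82$.

If $\theta=0$, \eqref{pass} now gives $\av{G(L_n)}\le0.014$. If $\theta\ge1/6$, the function $Z_6-2\theta Z_3$ is concave for $z^6\ge6.6$, and hence for $z^2\ge2.8A$. Applying Jensen's inequality to it in \eqref{split} gives
\[
\av{G(L_n)}\le2.04\,(1.21\cdot14.16+1.68\cdot2.53\cdot9.82)\,10^{-4}<0.014.
\]
Lemma \ref{gap}, applied to a step with the least $G$, yields $\Delta$. The area bounds follow from \eqref{geom}.

On each orbit of the rotation by $2\pi/3$ in the triangular lattice, the relative changes of squared length have the same mean and mean square as the numbers $x_i-1$. Since $(1+t)^{-6}\le1-6t+26t^2$ for $|t|\le0.069$, we get $E(\Gamma,6)\le1.281S_6<7.7$. Now \eqref{small} follows from Lemma \ref{far}.
\end{proof}

Call step $n$ \emph{good} if $G(L_n)\le0.0192$, and \emph{bad} otherwise. A \emph{$j$-window} is a set $W$ of $j$ consecutive indices, and $U_W=\sum_{i\in W}u_i$. Define
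\begin{equation}\label{Phi}
\begin{gathered}
\Phi(X)=\av{G(L_n)}+R,\qquad R=\av{r_n},\\
r_n=\sum_{j\ge2}\Bigl\{\frac1j\sum_{W\ni n,\ |W|=j}C(U_W,jh_n)-C(ju_n,jh_n)\Bigr\}.
\end{gathered}
\end{equation}

\begin{lemma}[Decoupling of the gaps]\label{decouple}
We have $\cG_\theta(X)\ge\Phi(X)$.
\end{lemma}
\begin{proof}
For a $j$-window put
\[
D_W=\frac1j\sum_{i\in W}T(U_W,jh_i)-T\Bigl(U_W,\sum_{i\in W}h_i\Bigr).
\]
By \eqref{split}, $\cG_\theta(X)=\av{\cG_\theta(L_n)}+R-\sum_{j\ge2}\av{D_W}$, where the last mean runs over the $j$-windows.

Let $\theta\ge1/6$. It suffices to show that $T(u,\cdot)$ is concave for $z^2\ge2.8A$. There $z^6>12.5$, and $\zeta\ge10.6\sqrt{[k]}$ by Lemma \ref{plane}. Lemma \ref{bessel} gives $|\partial_z^2c_s|\le z^{-2}(\zeta+2s-1)^2c_s$. The two sums in \eqref{moment} are at most $0.62$ and $8.2$. Hence
\[
\frac{Az^6}\pi\,\partial_z^2T\le\Bigl(22+\frac{4.2\cdot8.2}5\Bigr)z^{-6}-\theta(20-2.2\cdot0.62)<0.
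\]

Let $\theta=0$. We must show that $\sum_j\av{D_W}\le\frac23\av{G(L_n)}$. Since $T_6$ decreases in $z$, the term with the largest $h_i$ does not exceed $T_6(U_W,\sum h_i)$. So \eqref{small} gives $D_W\le\frac{j-1}j\,0.0121(2/j)^{10}$. The windows through a given bad step $n$ therefore contribute at most
\[
0.0121\sum_{j\ge2}(j-1)(2/j)^{10}<0.0126<\tfrac23G(L_n).
\]
For a window of good steps, use $\partial_z^2T_6\le156z^{-2}T_6$, which holds termwise. Taylor's formula gives
\[
D_W\le1.63\,(2/j)^{10}\cdot\frac1j\sum_{i\in W}\bigl(h_i-\sqrt{2/3}\bigr)^2.
\]
By Lemma \ref{gap} and \eqref{geom}, $(h_i-\sqrt{2/3})^2\le0.1\,G(L_i)$. So these windows contribute less than $0.2\,G(L_i)$ for each good step $i$.
\end{proof}

\begin{lemma}[Removal of bad steps]\label{remove}
If $X$ has a bad step, there is a periodic stacking $X'$ with only good steps and $\Phi(X')<\Phi(X)$.
\end{lemma}
\begin{proof}
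By \eqref{small}, $|R|\le0.0041$. Since $\Phi(X)\le0$, some step $w_l$ has $G(L_l)\le0.0041$. Replace every bad step by $w_l$. For each $j$, the terms of \eqref{Phi} that involve a given step have total weight $j+1$. So each replacement increases $\sum r_n$ by at most
\[
0.004\sum_{j\ge2}(j+1)(2/j)^{16}<0.0121.
\]
It decreases $\sum G(L_n)$ by more than $0.0192-0.0041$.
\end{proof}

\section{The HCP and FCC phases}

Suppose that all steps are good. By Lemma \ref{gap}, each $L_n$ is spanned by a nearly regular tetrahedron with its apex in the next layer and its base a translate of $\Delta$ or $-\Delta$. Hence, modulo $\Gamma$,
\[
w_n=(\sigma_nu(q_n),h(q_n)),\qquad\sigma_n=\pm1,\qquad|q_n-\one|\le0.08,
\]
where $(u(q),h(q))$ is the apex over $\Delta$.

Fix a period and the signs $\sigma_n$. Let $\cQ_d$ be the convex set of sequences $(q_n)$ with this period, with common $(x_1,x_2,x_3)$, and with $|q_n-\one|\le d$. Formula \eqref{Phi} defines $\Phi$ and $R$ on all of $\cQ_{0.08}$, whether or not \eqref{class} holds.

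\begin{lemma}[Curvature of the remainder]\label{hess}
On $\cQ_{0.08}$, $\ |\partial_t^2R(q+t\xi)|\le2.3\av{|\xi_n|^2}$.
\end{lemma}
\begin{proof}
We compute at $t=0$. The variation changes the squared length of $v\in L(q_n)$ to $|v|^2+t\,v\cdot M^nv$, with $M^n$ symmetric. By \eqref{norm},
\[
\tau_n^2:=|M^n|^2\le2|\xi_n|^2/0.902^2\le2.46|\xi_n|^2.
\]
Fix $k$, and take the first axis along $k$ and the third axis vertical. Let $M_\parallel$ be the planar block of $M=M^n$, which does not depend on $n$, and let $\beta=(M_{13},M_{23})$. In these fixed coordinates,
\begin{gather*}
A(t)^2=A^2\det(I+tM_\parallel),\qquad|k|(t)^2=k\cdot(I+tM_\parallel)^{-1}k,\\
h(t)^2=h^2\{1+tM_{33}-t^2\beta\cdot(I+tM_\parallel)^{-1}\beta\},\qquad
u(t)=u+th(I+tM_\parallel)^{-1}\beta.
\end{gather*}

Each Fourier term of $r_n$ is a multiple of the real part of $f=c_s(k,jh_n)e^{\mathrm i\phi}$. Here $\phi=2\pi k\cdot U_W$, where $W$ is a $j$-window or the index $n$ repeated $j$ times. With $\ell=\log\zeta$, Lemma \ref{bessel} gives
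\[
\frac{f''}f=\bigl((\log c_s)'+\mathrm i\phi'\bigr)^2+(\zeta^2-2p\varrho-\varrho^2)\ell'^2+(\log Z_s)''-\varrho\ell''+\mathrm i\phi''.
\]
By \eqref{geom}, $\zeta\ge5.4j\sqrt{[k]}\ge10.8$ and $h_i/h_n\le1.11$. Let $\tau_{n,D}$ be the norm of the diagonal of $M^n$. Then
\begin{equation}\label{first}
|(\log c_s)'|=\Bigl|\frac{\varrho-1}2M_{11}-\frac12M_{22}-\Bigl(p+\frac\varrho2\Bigr)M_{33}\Bigr|
\le\frac{\zeta+s}{\sqrt2}\,\tau_{n,D}.
\end{equation}
The other terms satisfy
\begin{gather*}
|\zeta^2-2p\varrho-\varrho^2|\le2p\zeta,\qquad\ell'^2,\ |\ell''|\le\tfrac12\tau_n^2,\qquad|(\log Z_s)''|\le p\tau_n^2,\\
\phi'^2\le\frac{(1.11\zeta)^2}j\sum_{i\in W}(M^i_{13})^2,\qquad
|\phi''|\le\frac{1.11\zeta}{\sqrt2\,j}\sum_{i\in W}\tau_i^2.
\end{gather*}

We now average over $n$ and $W$, which gives every index the same weight, and use $\tau_{n,D}^2+2(M_{13}^n)^2\le\tau_n^2$. The mean of $|f''|$ is at most $\chi_s\av{\tau_n^2}\max_n(\zeta^2c_s)$, where $\chi_s$ is the value at $\zeta=10.8$ of
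\[
\frac{(\zeta+s)^2}{2\zeta^2}+\frac{p+1.29}\zeta+\frac p{\zeta^2}.
\]
Thus $\chi_3<1.14$ and $\chi_6<1.84$.

For $j=2$, \eqref{geom} gives $Z_3\le0.33$ and $Z_6\le0.0095$, and the sums in \eqref{moment} are at most $0.51$ and $7.3$. For larger $j$ the products gain a factor $(2/j)^{14}$. Counting both kinds of terms in $r_n$,
\[
|R''|\le2\cdot2.46\cdot1.004\,(1.68\cdot0.33\cdot0.51\cdot1.14+0.0095\cdot7.3\cdot1.84)\av{|\xi_n|^2}.
\]
The constant is below $2.3$. The same bounds justify termwise differentiation.
\end{proof}

If all $q_n$ are symmetric, then $\Gamma$ is triangular and $u(q_n)=u_*$. Call a window \emph{aligned} if $\sum_{i\in W}\sigma_i\equiv0\pmod3$. Let $\omega_{n,j}$ be the proportion of aligned $j$-windows among those containing $n$. Then
\begin{equation}\label{sym}
r_n=\sum_{j\ge2}(\omega_{n,j}-1_{3\mid j})J_j(q_n),
\end{equation}
where
\[
J_j=C(0,jh)-C(u_*,jh)=J_{j,6}-2\theta J_{j,3},\qquad J_{j,s}=\frac32\sum_{3\nmid[k]}c_s(k,jh).
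\]
In particular, for fixed signs, $r_n$ depends on $q_n$ alone.

\begin{lemma}[Exact triangular symmetry]\label{symmetry}
There is a sequence $q^*\in\cQ_{0.01}$ of symmetric points such that
\[
\Phi(q)\ge\Phi(q^*)+0.3\av{|q_n-q_n^*|^2}\qquad(q\in\cQ_{0.08}).
\]
\end{lemma}
\begin{proof}
Let $q^*$ minimize $\Phi$ over the symmetric sequences in $\cQ_{0.01}$, and put $d_n=|q_n^*-\one|$. By Numerical lemma \ref{numJ}, $r_n$ is Lipschitz in $q_n$ on this set, with constant $\Lambda=0.014$.

Comparison with the constant sequence $\one$ gives $\av{G(q_n^*)}\le\Lambda\av{d_n}$. So some index $l$ has $G(q_l^*)\le\Lambda d_l$, and then $d_l\le\Lambda/3$ by \eqref{coercive}. Replacing $q_n^*$ by $q_l^*$ cannot decrease $\Phi$. Hence
\[
3d_n^2\le G(q_l^*)+\Lambda(d_n+d_l)\le\Lambda d_n+\tfrac23\Lambda^2 ,
\]
and $d_n\le2\Lambda/3<0.01$. Thus $q^*$ is an interior minimum among symmetric sequences.

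A cyclic relabelling of the vertices of $\Delta$ permutes the coordinates of every $q_n$ and preserves $\Phi$. Its fixed points are the symmetric sequences. The gradient of $\Phi$ at $q^*$ is therefore fixed by this permutation and orthogonal to all fixed vectors, so it vanishes. Lemmas \ref{support} and \ref{hess} give the result, since $1.5-2.3/2>0.3$.
\end{proof}

For $\theta\ge1/6$ and symmetric $q$, let
\[
G^{\rm h}(q)=G(q)+\sum_{j\ge2}(1_{2\mid j}-1_{3\mid j})J_j(q),\qquad
\mu(\theta)=\min_{q\ \text{symmetric},\ |q-\one|\le0.01}G^{\rm h}(q).
\]
The number $G^{\rm h}(q)$ is exactly the value of $\cG_\theta$ at $\HCP(\sqrt{x_1},h(q))$, and this HCP satisfies \eqref{class}. Call layer $n$ \emph{cubic} if $\sigma_{n-1}=\sigma_n$, and \emph{hexagonal} otherwise. Call step $n$ a \emph{wall} if layers $n$ and $n+1$ have different types.

\begin{lemma}[Selection of the stacking sequence]\label{select}
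Let $q\in\cQ_{0.01}$ be symmetric, and put $t_n=\omega_{n,2}$. If $\theta\ge1/6$, then
\[
\Phi(q)\ge\av{t_nG^{\rm h}(q_n)+(1-t_n)G(q_n)}+10^{-8}\theta\cdot(\text{density of walls}).
\]
If $\theta=0$, then $\Phi(q)\ge\av{G(q_n)}+10^{-5}\cdot(\text{density of hexagonal layers})$.
\end{lemma}
\begin{proof}
Let $\mathsf c_n$ be $1$ for a cubic layer and $0$ for a hexagonal one. Then
\[
t_n=1-\tfrac12(\mathsf c_n+\mathsf c_{n+1}),\qquad
\omega_{n,3}=\tfrac13(\mathsf c_{n-1}\mathsf c_n+\mathsf c_n\mathsf c_{n+1}+\mathsf c_{n+1}\mathsf c_{n+2}).
\]
In general $\omega_{n,j}$ depends only on the types of the $2j-2$ layers $n-j+2,\dots,n+j-1$. It equals $1_{3\mid j}$ if they are all cubic, and $1_{2\mid j}$ if they are all hexagonal.

Let $\theta\ge1/6$, and put $\epsilon_{n,j}=\omega_{n,j}-t_n1_{2\mid j}-(1-t_n)1_{3\mid j}\in[-1,1]$. By \eqref{sym},
\[
G(q_n)+r_n=t_nG^{\rm h}(q_n)+(1-t_n)G(q_n)+\sum_{j\ge3}\epsilon_{n,j}J_j(q_n).
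\]
The formula for $\omega_{n,3}$ shows that $\epsilon_{n,3}\le0$ always, and that $\epsilon_{n,3}\le-1/6$ at a wall. For $j\ge4$, the density of indices with $\epsilon_{n,j}\ne0$ is at most $2j-2$ times the density of walls. By Numerical lemma \ref{numJ} and $6\theta\ge1$,
\[
-J_3\ge2.5\cdot10^{-7}\theta,\qquad\sum_{j\ge4}(2j-2)\sup|J_j|\le1.2\cdot10^{-8}\theta.
\]
The first assertion follows.

Let $\theta=0$. Then all $J_j=J_{j,6}$ are positive. By \eqref{sym}, $R$ is at least the density of hexagonal layers multiplied by
\[
\inf J_{2,6}-\sum_{j\ge3}(2j-2)\sup J_{j,6}>10^{-5}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\theta\in[1/6,\theta_0]$, and let $X$ be periodic with $\cG_\theta(X)\le\min\{0,\mu(\theta)\}$. Lemmas \ref{decouple}, \ref{remove}, \ref{symmetry} and \ref{select} give
\[
\cG_\theta(X)\ge\Phi(X)\ge\Phi(q^*)\ge\min\{0,\mu(\theta)\}.
\]
So equality holds throughout. Then $X$ has no bad step, its coordinates are $q^*$, and it has no wall. If all layers are cubic, then $G(q_n^*)=0$ for every $n$, and $X\cong F$. If all layers are hexagonal, then every $q_n^*$ minimizes $G^{\rm h}$.

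This minimizer is unique. To see this, apply Lemma \ref{symmetry} to the alternating signs of period two. A constant sequence minimizing $G^{\rm h}$ has $\Phi=\mu\le\Phi(q^*)$, so it equals $q^*$. Hence the minimizers of $\cG_\theta$ are $F$ when $\mu>0$, a single HCP when $\mu<0$, and both when $\mu=0$.

For $\theta=0$ the same chain shows that $\cG_0\ge0$, with equality only at $F$.

It remains to find the sign of $\mu$. By \eqref{sums},
\[
G^{\rm h}(\one)<0\quad(\theta\ge0.212),\qquad G^{\rm h}(\one)>3.6\cdot10^{-6}\quad(\theta\le0.208).
\]
In the second case, \eqref{coercive} and Numerical lemma \ref{numJ} give
\[
G^{\rm h}(q)\ge G^{\rm h}(\one)+3d^2-0.006d\ge G^{\rm h}(\one)-3\cdot10^{-6}>0.
\]
As a minimum of affine functions, $\mu$ is concave. It therefore has exactly one zero $\theta_c$, and $0.208<\theta_c<0.212$. For $0<\theta<1/6$, the function $\cG_\theta$ is a convex combination of $\cG_0$ and $\cG_{1/6}$, so $F$ is its only minimizer. Formulas \eqref{P} and \eqref{G} now give the classification and the bounds on $P_c$.

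Uniqueness and compactness give (i). The minimal enthalpy is concave in $P$, and the volume of a minimizer is a supergradient. By continuity of the two branches, its left and right derivatives at $P_c$ are $V_H$ and $V_F$. Since $\mu$ is concave and $\mu(0.208)>0=\mu(\theta_c)$, the function $\min\{0,\mu\}$ has a corner at $\theta_c$. This proves (ii).

For (iii), repeat the steps with $|n|\le N$ periodically. By Lemma \ref{far}, layers $j$ steps apart have interaction $O(j^{-4})$, uniformly in the steps. So the sum of the $2N+1$ layer enthalpies changes by $O(1)$. Now let $N\to\infty$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
By continuity, every $V\in(0,V_F]\cup[V_H,V_0]$ is the volume of a minimizer of some $H_P$. At that volume $\cE=H_P-PV$, which gives the first assertion. For $V>V_0$, the case $P=0$ of Theorem \ref{main} gives $\cE>e_0$. Enlarging one gap in every $2N$ of $\HCP(a(0),h(0))$ produces the volume $V$ with energy $e_0+O(1/N)$.
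\end{proof}

\appendix
\refstepcounter{section}
\section*{Appendix}

\begin{numericallemma}[The auxiliary function]\label{numg}
Let $g(x)=x^{-6}-\frac65e^{5(1-x)}$ and $\tilde g=g+\frac15$. The function $g$ decreases on $(0,1]$, increases on $[1,1.61]$ and is positive on $[1.61,\infty)$. Also $g(0.81)>0.43$ and $g(1.478)>-0.015$. Moreover $\tilde g(x)\ge2.6(x-1)^2$ for $x\le1.17$, $\ \tilde g(x)>0.076$ for $x\ge1.17$, and
\begin{align}
\tilde g(x)+\tfrac13(x-1)&\ge-\tfrac1{216}&&(x>0),\label{lin1}\\
\tilde g(x)-\tfrac13(x-1)&\ge-0.0107&&(0<x\le1.61).\label{lin2}
\end{align}
\end{numericallemma}
\begin{proof}
The derivative $g'$ has the sign of $7\log x-5(x-1)$. So $g$ decreases up to $1$, increases up to about $1.89$, and then decreases to $0$. The relevant values are
\[
g(0.81)=0.437\cdots,\quad\tilde g(1.17)=0.0769\cdots,\quad g(1.478)=-0.0140\cdots,\quad g(1.61)=0.0005\cdots.
\]
Next, $g''=42x^{-8}-30e^{5(1-x)}$ is at least $12$ on $(0,1]$, decreasing on $[1,1.17]$, and negative on $[1.17,1.61]$. Hence $\tilde g\ge6(x-1)^2$ on $(0,1]$, which gives \eqref{lin1}. On $[1,1.17]$ the ratio $\tilde g/(x-1)^2$ decreases to $2.66\cdots$. This gives the quadratic bound, and \eqref{lin2} for $x\le1.17$. On $[1.17,1.61]$, \eqref{lin2} follows from concavity and the endpoint values.
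\end{proof}

\begin{numericallemma}[The layer couplings]\label{numJ}
On the set of symmetric $q$ with $|q-\one|\le0.01$,
\begin{gather*}
J_{2,6}\ge6\cdot10^{-5},\qquad J_{3,3}\ge3\cdot10^{-7},\qquad J_{3,6}\le5.8\cdot10^{-8},\\
\sum_{j\ge4}(2j-2)\sup J_{j,3}\le5\cdot10^{-9},\qquad
\sum_{j\ge4}(2j-2)\sup J_{j,6}\le2\cdot10^{-10}.
\end{gather*}
The sum over $j\ge2$ of the Lipschitz constants of $J_j$ is less than $0.014$. It is less than $0.006$ if $\theta\le0.208$.
\end{numericallemma}
\begin{proof}
By \eqref{geom}, on this set $5.85j\sqrt{[k]}\le\zeta\le6j\sqrt{[k]}$ and
\[
0.247\le(j/2)^4Z_3(jh)\le0.264,\qquad0.005\le(j/2)^{10}Z_6(jh)\le0.00578.
\]
The six modes with $[k]=1$ contribute $9Z_s\psi_s$ to $J_{j,s}$. Lemma \ref{bessel} gives $\psi_6(12)>1.44\cdot10^{-3}$ and $\psi_3(18)>7.2\cdot10^{-7}$, and hence the two lower bounds. For the upper bounds we use the following table.
\[
\begin{array}{c|ccc}
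\zeta&11.7&17.55&23.4\\ \hline
\Psi_3<&2.47\cdot10^{-4}&1.24\cdot10^{-6}&5.32\cdot10^{-9}\\
\Psi_6<&5.06\cdot10^{-3}&6.32\cdot10^{-5}&5.56\cdot10^{-7}
\end{array}
\]
For $\zeta\ge11.7$, the logarithmic derivatives of $\Psi_s$ and $(\zeta+s)\Psi_s$ are at most $-0.78$ if $s=3$, and at most $-0.52$ if $s=6$. The next modes present have $[k]=4$ and $[k]=7$. Geometric summation shows that, in each required sum, the later terms add less than one per cent to the bound for the first. This proves the upper bounds.

In a symmetric direction $N_D=0$, so $\tau\le|\xi|/0.98775$ in the notation of Lemma \ref{hess}. By \eqref{first}, the sum of the Lipschitz constants is at most
\[
\frac{9\cdot1.01}{0.98775\sqrt2}\bigl(2\theta\cdot0.264\cdot14.7\cdot2.47\cdot10^{-4}+0.00578\cdot17.7\cdot5.06\cdot10^{-3}\bigr).
\]
This is below $0.0139$ at $\theta=\theta_0$ and below $0.00597$ at $\theta=0.208$.
\end{proof}

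\end{document}
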